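\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\MM}{\mathfrak M}
\newcommand{\g}{\mathfrak g}
\newcommand{\DD}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ZZ}{\mathsf Z}
\newcommand{\LL}{\mathsf L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem*{wc}{Wall-crossing theorem}

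\title{Descendents on Fano 3-folds: Rationality in all ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}\noindent
We study descendent integrals over the moduli of PT-semistable complexes of arbitrary positive rank on a Fano 3-fold. For every polarization and every choice of $\ch_0$, $\ch_1$, and $\ch_2$, the partition function obtained by summing over $\ch_3$ is proven to be rational. When rank and degree are coprime, we prove a functional equation and, in rank at least 2, find a denominator which is independent of $\ch_2$. The primary series are then Laurent polynomials. The proofs use a family of slope stability conditions on a category of complexes, and a framing functor which makes homological wall-crossing available there.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

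\subsection{Complexes of higher rank}
Throughout, $X$ is a nonsingular complex Fano 3-fold with canonical class $K$, and $H$ is any ample divisor. The slope of a torsion free sheaf $G$ is $H^2 c_1(G)/\ch_0(G)$. For $\mu\in\Q$, let
$$\cA_\mu\subset D^b(X)$$
consist of the complexes $E$ with cohomology in degrees 0 and 1 for which
\begin{enumerate}
\item[(i)] $\cH^0(E)$ is zero, or torsion free and slope semistable of slope $\mu$,
\item[(ii)] $\cH^1(E)$ has support of dimension at most 1.
\end{enumerate}
The category $\cA_\mu$, considered by Toda in \cite{toda2}, is abelian. We call $E$ {\em pure} if $\Hom(\OO_x[-1],E)=0$ for all $x\in X$. A pure object of positive rank is {\em PT-semistable} if
\begin{equation}\label{ptdef}
\left(\frac{H\ch_2(E')}{\ch_0(E')},\,-\frac{\ch_3(E')}{\ch_0(E')}\right)
\leq
\left(\frac{H\ch_2(E)}{\ch_0(E)},\,-\frac{\ch_3(E)}{\ch_0(E)}\right)
\end{equation}
lexicographically for all subobjects $E'\subset E$ of positive rank. The notion is due to Bayer \cite{bayer} and Lo \cite{lo}. Taking $E'=\cH^0(E)$ shows that $\cH^1(E)$ has finite length. In rank 1 with trivial determinant, we recover the stable pairs $\OO_X\to F$ of \cite{pt}.

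For $r>0$, let $P_m(r,c,b)$ be the moduli stack of PT-semistable objects with
$$\ch(E)=(r,c,b,-m),$$
rigidified by the scalar automorphisms. By Riemann-Roch, $m$ lies in a coset $m_0+\Z$ determined by $(r,c,b)$. We call $(r,c)$ {\em coprime} if $\gcd(r,H^2c)=1$. Then $P_m(r,c,b)$ is a proper algebraic space \cite{lo}, with a virtual class governed by $\Ext^1(E,E)$ and $\Ext^2(E,E)$ as in \cite{thomas}. In the presence of strictly semistable objects, $[P_m(r,c,b)]^{vir}$ denotes the homological invariant of Joyce \cite{joyce}. We will show that Joyce's construction applies.

\subsection{Descendents}
Let $\EE$ be the (possibly twisted) universal complex, and let $\pi$ be the projection along $X$. For $i\geq0$ and $\gamma\in H^*(X,\Q)$, set
$$\tau_i(\gamma)=\pi_*\Big(\gamma\cdot\big[\ch(\EE)\,e^{-c_1(\EE)/r}\big]_{2+i}\Big).$$
The class is unchanged when $\EE$ is tensored by a line bundle, so is well-defined on $P_m(r,c,b)$. For stable pairs, it is the usual descendent up to sign. The virtual dimension $1-\chi(E,E)$ does not involve $m$. We define
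$$\ZZ_{r,c,b}\Big(q\ \Big|\ \prod_j\tau_{i_j}(\gamma_j)\Big)
=\sum_m q^m\int_{[P_m(r,c,b)]^{vir}}\prod_j\tau_{i_j}(\gamma_j)\ \in\ q^{m_0}\,\Q((q)).$$
In speaking of rational functions and Laurent polynomials, we ignore the prefactor $q^{m_0}$.

\subsection{Rationality}
Pandharipande and Thomas conjectured in \cite{pt2} that the descendent series of stable pairs on a 3-fold are rational. Pandharipande and Pixton proved the conjecture for local curves \cite{pp1} and toric 3-folds \cite{pp2}, and raised the Fano case in \cite{pp1}. For stable pairs on Fano 3-folds, rationality was proven by Anderson and Joyce \cite{aj} and, together with the functional equation, by Karpov and Moreira \cite{km2}.

These results all concern rank 1. Donaldson-Thomas theory, however, was constructed in \cite{thomas} to count bundles of any rank on Calabi-Yau and Fano 3-folds. In the Calabi-Yau case, where there are no descendents, rationality is proven in \cite{bridge,toda1} for rank 1 and in \cite{toda2} for coprime classes of higher rank. Our main result treats the Fano case, with all descendents and with no restriction on the Chern classes.

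\begin{thm}\label{rat}
For every $r>0$ and all $c$ and $b$, the series $\ZZ_{r,c,b}\big(q\,|\prod_j\tau_{i_j}(\gamma_j)\big)$ is the expansion of a rational function. The poles in $\mathbb C^*$ are roots of unity.
\end{thm}

\subsection{Functional equation}
The derived dual of a PT-semistable object is usually not PT-semistable. The symmetry is restored after summation.

\begin{thm}\label{fe}
If $(r,c)$ is coprime, then
$$\ZZ_{r,c,b}\Big(q^{-1}\ \Big|\ \prod_j\tau_{i_j}(\gamma_j)\Big)
=(-1)^{\sum_j i_j}\ \ZZ_{r,-c,b}\Big(q\ \Big|\ \prod_j\tau_{i_j}(\gamma_j)\Big)$$
as rational functions.
\end{thm}

\subsection{Denominators}
The bounds on the denominators in \cite{km2,pp1} grow with the curve class. We find a bound controlled by the insertion instead. Let $\iota\geq1$ be the minimum of $-K\cdot C$ over the curves $C\subset X$.

\begin{thm}\label{den}
Let $(r,c)$ be coprime with $r\iota\geq2$, and let $h=\sum_j i_j$. Then
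$$\ZZ_{r,c,b}\Big(q\ \Big|\ \prod_j\tau_{i_j}(\gamma_j)\Big)\cdot
\prod_\beta\Big(1-\big((-1)^rq\big)^{H\beta}\Big)^h$$
is a Laurent polynomial. The last product is over the nonzero effective curve classes $\beta$ satisfying
$(r-\iota^{-1})(-K\beta)\leq h$.
\end{thm}

The denominator does not depend on $b$, and equals 1 when $h<r\iota-1$. An example in rank 2 with $h=r\iota-1$ and a pole at $q=1$ is given in Section \ref{ex}. The insertions $\tau_0(\gamma)$ are the analogues of Donaldson's $\mu$-classes. For these, we obtain a finiteness result.

\begin{cor}
If $r\geq 2$ and $(r,c)$ is coprime, then
$\int_{[P_m(r,c,b)]^{vir}}\prod_j\tau_0(\gamma_j)$
vanishes for all but finitely many $m$.
\end{cor}

\subsection{Plan of the paper}
We follow the strategy of Toda \cite{toda1,toda2}, adapted to descendents in rank 1 by Karpov and Moreira \cite{km2}. The PT chamber is joined to a self-dual stability condition, and the periodicity of 1-dimensional sheaves under $\otimes\,\OO(H)$ is used to sum the wall-crossing terms. The general wall-crossing theorem of \cite{joyce,km1} is taken as an input.

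Two new issues arise for general Chern classes. First, an object may break into several factors of positive rank. In Section \ref{slope}, we introduce slope functions on $\cA_\mu$ which treat the factors of all ranks together. Second, homological invariants of strictly semistable complexes are needed. Their definition requires a framing functor, and the lack of one for complexes is the difficulty discussed in the introductions of \cite{km1,km2}. We construct framing functors on $\cA_\mu$ in Section \ref{stacks}.

The wall-crossing theorem is stated in Section \ref{wall}. Theorem \ref{rat} is proven in Section \ref{prf}, and Theorems \ref{fe} and \ref{den} in Section \ref{cop}.

\subsection{Other directions}
For coprime classes, the series $\ZZ_{r,c,b}$ can be defined on any polarized 3-fold with $KH^2<0$. Our proof does not reach that generality: the ampleness of $-K$ is needed in Proposition \ref{qs} for the intermediate moduli spaces. We also do not prove a functional equation without coprimality.

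\section{Slope stability for complexes}\label{slope}

\subsection{Definitions}
Fix $\mu$, and write $\cA=\cA_\mu$. Let $\mathcal C$ be the heart obtained by tilting $\mathrm{Coh}(X)$ at slope $\mu$. It is noetherian \cite[proof of Lemma 3.2.4]{bmt}. The function $H^2\ch_1-\mu\ch_0$ is nonnegative on $\mathcal C$ and vanishes exactly on $\cA[1]$. Hence $\cA[1]$ is a Serre subcategory of $\mathcal C$, and $\cA$ is noetherian. Every $E\in\cA$ sits in an exact sequence
$$0\to\cH^0(E)\to E\to\cH^1(E)[-1]\to0 .$$
The objects of rank 0 are the shifts $F[-1]$ of sheaves of dimension at most 1.

Choose an integer $C\geq1+\mu^2/(2H^3)$, and define additive functions
$$r=\ch_0,\qquad d=C\ch_0-H\ch_2\in\tfrac12\Z,\qquad m=-\ch_3\in\tfrac16\Z .$$
For a semistable sheaf $G$ of slope $\mu$, the Bogomolov and Hodge inequalities give
\begin{equation}\label{bog}
2r\,H\ch_2(G)\ \leq\ Hc_1(G)^2\ \leq\ r^2\mu^2/H^3 .
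\end{equation}
Therefore
$$d(E)\geq r(E)+H\cdot[\cH^1(E)]$$
on $\cA$. For nonzero $E$, either $d(E)\geq1$, or $E$ is the shift of a sheaf of finite length $m(E)>0$. For $a\in\R$, define
$$\nu_a=\frac{m+ar}{d},$$
with value $+\infty$ if $d=0$. An object $E$ is {\em $\nu_a$-semistable} if $\nu_a(E')\leq\nu_a(E)$ for all nonzero $E'\subset E$. Since $\cA$ is noetherian and $d$ is discrete, Harder-Narasimhan filtrations exist \cite[Proposition 4.10]{ms}. Semistable objects with $d>0$ are pure. Since $r\leq d$, we have
\begin{equation}\label{lip}
|\nu_a-\nu_{a'}|\leq|a-a'|\qquad\text{whenever } d>0 .
\end{equation}
By a {\em class}, we mean the Chern character of an object of $\cA$.

\subsection{Duality}
Let $E^\vee$ denote the derived dual.

\begin{lem}\label{dual}
Duality exchanges the pure objects of $\cA_\mu$ and $\cA_{-\mu}$. A pure object $E$ is $\nu_a$-semistable if and only if $E^\vee$ is $\nu_{-a}$-semistable.
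\end{lem}

\begin{proof}
We claim $E$ is a pure object of $\cA_\mu$ exactly when
\begin{enumerate}
\item[$\bullet$] $E$ has tor-amplitude in $[-1,1]$,
\item[$\bullet$] off a closed set of dimension at most 1, $E$ is zero or a semistable bundle of slope $\mu$ in degree 0.
\end{enumerate}
If $E$ is pure, then $\Ext^i(\OO_x,E)\cong H^{i-3}(E\otimes^L\OO_x)$ vanishes for $i\leq1$, and both conditions follow. Conversely, write $E$ locally as a complex of bundles $V^{-1}\to V^0\to V^1$. The sheaf $\cH^{-1}(E)\subset V^{-1}$ is torsion, so is zero. Then $V^0/V^{-1}$ has projective dimension at most 1, and has no associated points of codimension at least 2. Hence the subsheaf $\cH^0(E)$ is torsion free. Purity follows from the amplitude.

The two conditions are self-dual after changing the sign of $\mu$. Duality therefore reverses short exact sequences of pure objects. Such sequences suffice to test the semistability of a pure object, as the first step of the Harder-Narasimhan filtration shows. Finally, $\nu_{-a}(E^\vee)=-\nu_a(E)$.
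\end{proof}

\subsection{Boundedness}
\begin{lem}\label{bd}
Fix $d_0$, and consider only objects of $\cA_{\pm\mu}$ with $d\leq d_0$.
\begin{enumerate}
\item[(i)] Finitely many values of $(\ch_0,\ch_1,\ch_2)$ occur.
\item[(ii)] There is an integer $M\geq0$ with $m(E)\geq\ch_3(\cH^1(E))-M$ for all $E$.
\item[(iii)] For every $B$, the objects which are $\nu_a$-semistable with $|\nu_a|\leq B$ for some $a\in[-B,B]$ form a bounded family.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G=\cH^0(E)$ and $F=\cH^1(E)$. The rank of $G$ and the degree of $[F]$ are at most $d_0$, and $H\ch_2(G)$ is bounded below. By \eqref{bog} and the Hodge index theorem, $c_1(G)$ takes finitely many values.

We use the boundedness theorem of Maruyama and Langer \cite[Theorem 4.4]{langer}. Semistable sheaves with fixed rank and $c_1$ are bounded if the remaining coefficients of their Hilbert polynomials are bounded below. For reflexive sheaves, no condition on the constant term is required. The hulls $G^{**}$ are thus bounded. The classes $[G^{**}/G]$ and $[F]$ are effective of bounded degree, which proves (i). Consequently, the sheaves $G$ with $\ch_3(G)$ bounded below form a bounded family. In particular, $\ch_3(G)$ is bounded above. Since
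$$m(E)=\ch_3(F)-\ch_3(G),$$
we obtain (ii).

In (iii), $m(E)$ is bounded. For every quotient sheaf $F''$ of $F$, the object $F''[-1]$ is a quotient of $E$, so
$$\ch_3(F'')\geq-B\,H\cdot[F''].$$
Hence $\ch_3(G)$ is bounded below, the sheaves $G$ are bounded, and $\ch_3(F)$ is bounded. The same inequality then bounds the length of the 0-dimensional torsion of $F$ and all the Harder-Narasimhan slopes of the pure quotient. The sheaves $F$ are bounded by \cite[Theorem 3.3.7]{hl}, and so are the extensions $E$.
\end{proof}

\begin{lem}\label{fin}
Fix $d_0$ and $\sigma\in\R$. Only finitely many classes with $r>0$ and $d\leq d_0$ contain a $\nu_0$-semistable object. Only finitely many contain an object which, for some $a$, is $\nu_a$-semistable of slope $\sigma$.
\end{lem}

\begin{proof}
Let $E$ be $\nu_a$-semistable of slope $s$, and let $e=H\cdot[\cH^1(E)]$. Since $r>0$, we have $0\leq e\leq d(E)-1$. Lemma \ref{bd}(ii) and semistability yield
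$$m(E)\geq se-M .$$
For $s=\sigma$, this bounds $m(E)$ below. For $a=0$, we have $m(E)=s\,d(E)$, so $s\geq-M$. Upper bounds follow from Lemma \ref{dual}. We conclude by Lemma \ref{bd}(i).
\end{proof}

\subsection{The PT chamber}
\begin{prop}\label{chamber}
Fix $(r,c,b)$ with $r>0$. There is an integer $A>0$ for which $\nu_a$-semistability and PT-semistability agree in the class $(r,c,b,-m)$ whenever $a\geq A(1+|m|)$.
\end{prop}

\begin{proof}
Let $E$ have the given class, let $d=d(E)$, and take $M$ from Lemma \ref{bd}. Both conditions imply purity, so we assume $E$ is pure. Inequality \eqref{ptdef} is equivalent to
$$(r'/d',\,m'/d')\leq(r/d,\,m/d),$$
where the primes refer to $E'$. The ratios $r'/d'$ with $0<d'\leq d$ form a finite set. Choose $A$ so that distinct ratios differ by more than $(M+1)/A$. Then, for $a\geq A(1+|m|)$ and any object $E'$ with $0<d'\leq d$,
\begin{equation}\label{big}
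r'/d'>r/d\ \text{ and }\ m'\geq-M\quad\Longrightarrow\quad\nu_a(E')>\nu_a(E).
\end{equation}

Let $E$ be $\nu_a$-semistable, and let $E'\subset E$ have positive rank. If $r'/d'>r/d$, then \eqref{big} applies to the subobject $\cH^0(E')$, a contradiction. If $r'/d'=r/d$, then $\nu_a(E')\leq\nu_a(E)$ gives $m'/d'\leq m/d$. So $E$ is PT-semistable.

Let $E$ be PT-semistable, and let $E''=E/E'$ be a quotient with $E'\neq0$ and $d''>0$. We have $r'/d'\leq r/d$. In case of equality, \eqref{ptdef} gives $\nu_a(E')\leq\nu_a(E)$. Otherwise $r''/d''>r/d$. The sheaf $\cH^1(E'')$ is a quotient of $\cH^1(E)$, so has finite length. Hence $m''\geq-M$, and $\nu_a(E'')>\nu_a(E)$ by \eqref{big}.
\end{proof}

By Lemma \ref{bd}(ii), $P_m(r,c,b)$ is empty for $m<-M$.

\section{Moduli stacks and framings}\label{stacks}

\subsection{Harder-Narasimhan strata}
Membership in the tilted heart $\mathcal C$ is an open condition \cite[Appendix]{ab}. So the objects of $\cA$ of class $v$ form an algebraic stack $\MM(v)$, locally of finite type. We need two results of \cite[Section 7]{ahlh}, which hold for any noetherian heart with this openness property.
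\begin{enumerate}
\item[$\bullet$] The stack of objects has affine diagonal and is $\Theta$-reductive. That is, a filtration of the generic fiber of a family over a discrete valuation ring extends uniquely with flat graded pieces.
\item[$\bullet$] If the semistable locus of an additive function is quasi-compact and is the open stratum of a well-ordered $\Theta$-stratification, then it has a proper good moduli space.
\end{enumerate}
Let $\MM^a(v)\subset\MM(v)$ be the $\nu_a$-semistable locus.

\begin{prop}\label{gms}
Let $d(v)>0$. The Harder-Narasimhan filtrations for $\nu_a$ define a well-ordered $\Theta$-stratification of $\MM(v)$. The stack $\MM^a(v)$ is open, of finite type, and has a proper good moduli space.
\end{prop}

\begin{proof}
Plot the subobjects of $E$ in the plane with coordinates $(d,m+ar)$. The Harder-Narasimhan polygon is the upper boundary of the convex hull. Let $t(E)$ be the area between the polygon and its chord. The {\em type} of a filtration is the sequence of classes of the graded pieces. A bound on $t(E)$ bounds the vertices. By Lemma \ref{bd}, only finitely many Harder-Narasimhan types have area at most $t$, and the locus
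$$\MM_{\leq t}=\{E\ |\ t(E)\leq t\}$$
is bounded.

We show $\MM_{\leq t}$ is open. Take a family over a scheme of finite type. By Lemma \ref{bd}(ii), $m$ is bounded below on all quotients of members of the family. So finitely many Harder-Narasimhan types occur, and the factors are bounded. For each type, the Harder-Narasimhan filtrations therefore lie in a quasi-compact open part of the space of all filtrations of that type. If the type has area greater than $t$, the image of this open part is constructible and misses $\MM_{\leq t}$. These images cover the complement of $\MM_{\leq t}$, which is thus constructible. The complement is closed under specialization by $\Theta$-reductivity.

Let $\mathfrak S_t$ be the stack of filtrations of objects of $\MM_{\leq t}$ whose type is a Harder-Narasimhan type of area exactly $t$. After fixing weights for each type, $\mathfrak S_t$ is a union of components of the stack of filtrations in $\MM_{\leq t}$. By comparing polygons, every such filtration is the Harder-Narasimhan filtration. Hence the representable morphism
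$$\mathfrak S_t\to\MM_{\leq t}$$
is of finite type and injective on geometric points, with image $\{t(E)=t\}$. It is proper by $\Theta$-reductivity. It is unramified since there are no nonzero maps from a semistable factor to one of smaller slope. So it is a closed immersion, and the stratification is established.

The open stratum $\MM^a(v)=\MM_{\leq0}$ is the semistable locus of the additive function $m+ar-\nu_a(v)\,d$. The last claim follows.
\end{proof}

\subsection{Obstructions}
The stack $\MM(v)$ has a derived structure with tangent complex $R\Hom(E,E)[1]$.

\begin{prop}\label{qs}
If $d(v)>0$ and $E\in\MM^a(v)$, then $\Ext^i(E,E)=0$ for $i\geq3$. Hence $\MM^a(v)$ is quasi-smooth.
\end{prop}

\begin{proof}
Let $G=\cH^0(E)$ and $F=\cH^1(E)$. By Serre duality, we must show $\Ext^{i}(E,E(K))=0$ for $i\leq0$. For $i<0$, the only group which can contribute is $\Hom(F,G(K))=0$.

Let $\phi:E\to E(K)$. Since $KH^2<0$, we have $\Hom(G,G(K))=0$. So $\phi$ factors through $F[-1]$, and arises from a morphism
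$$F(-K)[-1]\to E$$
in $\cA$. All nonzero quotients of $F[-1]$ have slope at least $\nu_a(E)$. Tensoring by the ample bundle $\OO(-K)$ strictly increases every finite slope in rank 0. So all nonzero quotients of $F(-K)[-1]$ have slope greater than $\nu_a(E)$, and $\phi=0$.
\end{proof}

\subsection{Framing functors}
A {\em framing functor} consists of a full subcategory $\cB\subset\cA$ and an exact faithful functor $\Phi$ from $\cB$ to finite dimensional vector spaces. We require $\cB$ to be open in families and closed under extensions and summands. We require $\Phi$ to define a vector bundle in families, with rank determined by the class.

For sheaves, $H^0(E(N))$ is the standard choice. For complexes it fails, since $\cH^0(E)$ and $\cH^1(E)$ contribute in different degrees. We move the contribution of $\cH^0(E)$ to degree 1 by twisting negatively in one direction and positively in the other two. Twists of mixed sign on products of projective spaces are used in a similar way in the supernatural bundles of Eisenbud and Schreyer \cite{es}.

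\begin{prop}\label{frame}
Every bounded family of objects of $\cA$ lies in the domain of a framing functor.
\end{prop}

\begin{proof}
Fix a finite morphism $f:X\to\PP^3$. Let $Y=\PP^1\times\PP^2$, with projection $\rho:Y\to\PP^2$. For an odd prime $\ell$, let
$$g:Y\to\PP^3$$
be the finite flat morphism given by four general sections of $\OO(\ell,1)$. Every fiber of $\rho$ maps onto a curve of degree $\ell$. Indeed, the image would otherwise be a line, and the $4\times(\ell+1)$ matrix of coefficients would have rank at most 2. That condition has codimension $2(\ell-1)>2$.

For $E\in\cA$, let $\Sing(E)\subset X$ be the closed set, of dimension at most 1, where $E$ is not a vector bundle in degree 0. Let
$$\widetilde E=g^*f_*E,\qquad\Sigma(E)=g^{-1}\big(f(\Sing(E))\big).$$
Given integers $N$ and $N'$, define $\cB$ by three conditions:
\begin{enumerate}
\item[(a)] $\Sigma(E)$ contains no fiber of $\rho$,
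\item[(b)] the bundle $\widetilde E(1-N,0)$ has no sections on the general fiber of $\rho$,
\item[(c)] $H^{i+1}\big(Y,\widetilde E(-N,N'-i)\big)=0$ for $i=1,2$.
\end{enumerate}
The conditions are open by semicontinuity, and pass to extensions and summands.

Suppose (a) and (b) hold. The sheaf $\rho_*\cH^0(\widetilde E)(-N,0)$ is torsion free and generically zero, so vanishes. The support of $\cH^1(\widetilde E)$ is finite over $\PP^2$. Hence
$$R\rho_*\widetilde E(-N,0)=\cR(E)[-1]$$
for a sheaf $\cR(E)$ on $\PP^2$, and $\cR$ is exact on objects satisfying (a) and (b). Condition (c) says $\cR(E)$ is $N'$-regular. For $E\in\cB$, the only cohomology of $\widetilde E(-N,N')$ is therefore
$$\Phi(E)=H^1\big(Y,\widetilde E(-N,N')\big)=H^0\big(\PP^2,\cR(E)(N')\big).$$
So $\Phi$ is exact and defines a vector bundle in families, with rank given by Riemann-Roch.

In a bounded family, the curves in $f(\Sing(E))$ have bounded degree, so (a) holds for large $\ell$. Then (b) holds for large $N$, and then (c) holds for large $N'$.

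It remains to prove faithfulness. Let $\phi:E\to E'$ be a nonzero morphism in $\cB$, with image $I$ in $\cA$. Since $\cR(E)(N')$ is globally generated, we need only show $\cR(\phi)\neq0$.

If $I$ has positive rank, $\phi$ induces a nonzero map of bundles on the general fiber of $\rho$. There, the transpose of $\cR(\phi)$ is
$$H^0\big(\PP^1,\widetilde E'^{\,\vee}(N-2)\big)\to H^0\big(\PP^1,\widetilde E^\vee(N-2)\big).$$
It is nonzero because $\widetilde E'^{\,\vee}(N-2)$ is globally generated by (b).

If $I=F[-1]$, then $F$ is a quotient of $\cH^1(E)$. Away from $\Sing(E)$, the kernel, image, and cokernel of $\phi$ are $E$, $0$, and $E'$. All three thus satisfy (a) and (b). By exactness, the image of $\cR(\phi)$ is $\cR(I)$. This is the push-forward of a nonzero sheaf with support finite over $\PP^2$, so is nonzero.
\end{proof}

\section{Wall-crossing}\label{wall}

\subsection{The Lie algebra}
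We use Joyce's Lie algebra in the descendent form of \cite{blm,km2}. Let $\DD$ be the free supercommutative $\Q$-algebra on symbols
$$\ch_l(\gamma),\qquad l\geq0,\quad\gamma\in H^*(X,\Q),$$
linear in $\gamma$ and of degree $2l+\deg\gamma-6$. On a family $\EE$, the symbol is realized as $\pi_*(\gamma\ch_l(\EE))$. For a class $v$, let $\DD_v$ be the quotient in which the generators of degree at most 0 are set to their values $\int_X\gamma\, v_l$. Let $V_v$ be the graded dual of $\DD_v$.

The descendents invariant under twisting by line bundles from the base form the kernel in $\DD_v$ of the derivation $\ch_l(\gamma)\mapsto\ch_{l-1}(\gamma)$. Let $\g_v$ be the graded dual of the kernel. It is a quotient of $V_v$. Homology classes of $\MM(v)$ define elements of $V_v$, and homology classes of the rigidification define elements of $\g_v$. The classes $\tau_i(\gamma)$ are invariant. Since $H^1(X)=0$, each is represented by an element of $\DD$ depending only on $(r,c)$: a combination of the symbols $\ch_l(\gamma')$ with $l\leq2+i$, with coefficients polynomial in $\ch_1(\mathrm{pt})$.

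Write $\FF$ and $\GG$ for the formal universal complexes of the two factors of $\DD\otimes\DD$. The class $\mathsf N=R\Hom(\FF,\GG)^\vee+R\Hom(\GG,\FF)$ has
\begin{equation}\label{grr}
\ch(\mathsf N)=\pi_*\Big(\ch(\GG^\vee)\,\ch(\FF)\,(1-e^{K})\,\td(X)\Big),
\end{equation}
so the Chern classes $c_j(\mathsf N)$ are universal elements of $\DD\otimes\DD$. For $D\in\DD$, let $D(e^z\FF+\GG)\in(\DD\otimes\DD)[z]$ be the result of substituting $e^z\ch(\FF)+\ch(\GG)$ for the Chern character. For $u\in V_v$ and $u'\in V_{v'}$, define $[u,u']\in V_{v+v'}$ by
\begin{multline}\label{br}
\big\langle[u,u'],D\big\rangle=(-1)^{\chi(v,v')}\,
\mathrm{Res}_{z}\ z^{\chi(v,v')+\chi(v',v)}\\
\cdot\Big\langle u\otimes u',\ \sum_{j\geq0}z^{-j}c_j(\mathsf N)\cdot D(e^z\FF+\GG)\Big\rangle .
\end{multline}
Here, $\mathrm{Res}_z$ is the coefficient of $z^{-1}$, to which finitely many $j$ contribute. The operation descends to a Lie bracket on $\g=\bigoplus_v\g_v$.

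\subsection{The invariants}
From now on, all classes have $d>0$. Write $\mathbf 1(\cdot)$ for the truth value of an inequality. Following \cite{joyce4}, define
\begin{multline*}
S(w_1,\dots,w_n;a,a')=\prod_{i=1}^{n-1}\Big[\mathbf 1\big(\nu_a(w_i)>\nu_a(w_{i+1})\big)\\
-\mathbf 1\big(\nu_{a'}(w_1+\dots+w_i)>\nu_{a'}(w_{i+1}+\dots+w_n)\big)\Big].
\end{multline*}
The theorem below applies to a noetherian category of complexes with open moduli stack and a continuous path of stability conditions, under the following hypotheses.
\begin{enumerate}
\item[(W1)] Harder-Narasimhan filtrations define $\Theta$-stratifications.
\item[(W2)] The semistable stacks are of finite type, are quasi-smooth, and have proper good moduli spaces.
\item[(W3)] Along a compact part of the path, a class has only finitely many decompositions into classes of semistable objects of equal slope.
\item[(W4)] Every bounded family lies in the domain of a framing functor.
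\end{enumerate}
For $(\cA,\nu_a)$, these hold by Propositions \ref{gms}--\ref{frame} and Lemma \ref{bd}(iii).

\begin{wc}[Joyce \cite{joyce}, Karpov-Moreira \cite{km1}]
There are elements $\eps^a(v)\in\g_v$, arising from homology classes of degree $2-2\chi(v,v)$ on the rigidification of $\MM(v)$, with the following properties.
\begin{enumerate}
\item[(i)] If all objects of $\MM^a(v)$ are stable, then $\eps^a(v)$ is integration over the virtual class. If $\MM^a(v)$ is empty, then $\eps^a(v)=0$.
\item[(ii)] $\eps^a(v)$ is independent of the framing functor, and depends on $a$ only through the substack $\MM^a(v)$.
\item[(iii)] In the enveloping algebra of $\g$, the elements
$$\delta^a(v)=\sum_{\substack{v_1+\dots+v_n=v\\ \nu_a(v_i)=\nu_a(v)}}\frac1{n!}\,\eps^a(v_1)\cdots\eps^a(v_n)$$
satisfy
\begin{equation}\label{wcs}
\delta^{a'}(v)=\sum_{w_1+\dots+w_n=v}S(w_1,\dots,w_n;a,a')\,\delta^a(w_1)\cdots\delta^a(w_n).
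\end{equation}
\end{enumerate}
\end{wc}

The homology classes are constructed from a framing functor in \cite{joyce}. In \cite{km1}, the formula is proven in $K$-theory from (W1)--(W3), and is transferred to descendent integrals over Joyce's classes when (W4) holds. Nonalgebraic insertions are covered by Appendix A there.

Solving \eqref{wcs} formally for $\eps^{a'}(v)$ gives a sum of words $\eps^a(v_1)\cdots\eps^a(v_n)$ with rational coefficients $U(v_1,\dots,v_n;a,a')$. The sum is a Lie polynomial \cite[Theorem 5.4]{joyce4}. By the Dynkin-Specht-Wever lemma, (iii) is equivalent to
\begin{equation}\label{wcu}
\eps^{a'}(v)=\sum_{v_1+\dots+v_n=v}\frac{U(v_1,\dots,v_n;a,a')}{n}\,
\big[\cdots[\eps^a(v_1),\eps^a(v_2)],\dots,\eps^a(v_n)\big].
\end{equation}
By construction, $U$ depends only on the order relations among the $\nu_a$-slopes, and among the $\nu_{a'}$-slopes, of the sums $v_i+\dots+v_j$.

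By Proposition \ref{chamber} and (ii), the element
$$[P_m(r,c,b)]^{vir}=\eps^a(r,c,b,-m),\qquad a\geq A(1+|m|),$$
is well-defined. It is the class referred to in the Introduction.

For a class $\alpha$ of rank 0, $\eps(\alpha)=\eps^a(\alpha)$ is independent of $a$. Let $\alpha(k)=\alpha\,e^{kH}$. The twist preserves $d$ and raises $m$ by $k\,d(\alpha)$. Tensoring by $\OO(kH)$ identifies the semistable stacks and carries $\eps(\alpha)$ to $\eps(\alpha(k))$, see \cite{km2}. Explicitly, $\eps(\alpha(k))$ is $\eps(\alpha)$ composed with the substitution
\begin{equation}\label{tw}
\ch_l(\gamma)\mapsto\sum_{p}\frac{k^p}{p!}\ch_{l-p}(H^p\gamma).
\end{equation}

\subsection{Finiteness}
The following estimate shows, together with Lemma \ref{bd}, that the sums above are finite.

\begin{lem}\label{window}
Let $v=v_1+\dots+v_n$. If $S(v_1,\dots,v_n;a,a')$ or $U(v_1,\dots,v_n;a,a')$ is nonzero, then
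$$|\nu_a(v_i)-\nu_{a'}(v)|\leq|a-a'|\qquad\text{for all } i.$$
\end{lem}

\begin{proof}
Let $\theta_i=\sum_{j\leq i}d(v_j)\big(\nu_{a'}(v_j)-\nu_{a'}(v)\big)$, so $\theta_0=\theta_n=0$. If $S\neq0$, then for each $0<i<n$ exactly one of
$$\nu_a(v_i)>\nu_a(v_{i+1}),\qquad\theta_i>0$$
holds. At the last index $j$ where $\nu_a(v_j)$ is maximal, we find $\theta_{j-1}\geq0\geq\theta_j$. So $\nu_{a'}(v_j)\leq\nu_{a'}(v)$. At the first index where $\nu_a(v_j)$ is minimal, we find $\theta_{j-1}\leq0\leq\theta_j$. So $\nu_{a'}(v_j)\geq\nu_{a'}(v)$. Now apply \eqref{lip}.

If $U\neq0$, the sequence is divided into blocks whose sums have $\nu_{a'}$-slope $\nu_{a'}(v)$. Each block is divided further into runs of constant $\nu_a$-slope, and $S$ is nonzero on the sums of the runs. The first case applies to each block.
\end{proof}

\section{Rationality}\label{prf}

\subsection{Polynomiality}
\begin{lem}\label{poly}
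Let $v_1,\dots,v_n$ be classes. Suppose those of positive rank are fixed, and those of rank 0 have the form $v_i=\alpha_i(k_i)$ with $\alpha_i$ fixed. Let $D$ be a product of descendents $\tau_{i}(\gamma)$. If the total rank is positive, then
$$\Big\langle\big[\cdots[\eps^0(v_1),\eps^0(v_2)],\dots,\eps^0(v_n)\big],D\Big\rangle=(-1)^{\lambda(k)}\psi(k)$$
for an integral linear form $\lambda$ and a polynomial $\psi$ in the $k_i$.
\end{lem}

\begin{proof}
Choose lifts $u_i\in V_{v_i}$, compatible with \eqref{tw} in rank 0. By repeated use of \eqref{br}, the pairing equals
$$(-1)^{\sum_{i<j}\chi(v_i,v_j)}\big\langle u_1\otimes\dots\otimes u_n,\widetilde D\big\rangle,$$
where $\widetilde D\in\DD^{\otimes n}$ depends only on $D$ and the numbers $\chi(v_i,v_j)+\chi(v_j,v_i)$. Varying $k_i$ changes $v_i$ by a multiple of the point class, which lies in the kernel of the symmetrized Euler form. So $\widetilde D$ is independent of $k$, and the exponent of the sign is affine linear in $k$. The remaining dependence is through \eqref{tw}, which is polynomial.
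\end{proof}

\subsection{Proof of Theorem \ref{rat}}
Fix $(r,c,b)$, and let $d_0$ be the common value of $d$ on the classes $v=(r,c,b,-m)$. Only $m\geq-M$ contribute. For such $m$, the parameter
$$a(m)=A(1+2M+m)\ \geq\ A(1+|m|)$$
lies in the PT chamber. We apply \eqref{wcu} from $0$ to $a(m)$, pair with the insertion, and sum over $m\geq-M$.

In a nonzero term, $n\leq d_0$. The classes $v_i$ of positive rank lie in a finite set by Lemma \ref{fin}. The classes of rank 0 are uniquely written as $\alpha_i(k_i)$ with $0\leq\nu_0(\alpha_i)<1$, and the $\alpha_i$ lie in a finite set. By Lemma \ref{poly}, the partition function is a finite sum of series
\begin{equation}\label{ser}
\sum_{k\in\Z^l,\ m(k)\geq-M}U(k)\,(-1)^{\lambda(k)}\,\psi(k)\,q^{m(k)} .
\end{equation}
Here, $m(k)$ is affine linear with integral linear part, and
$$U(k)=U\big(v_1,\dots,v_n;\,0,\,a(m(k))\big).$$

For $w=v_i+\dots+v_j$, the numbers $r(w)$ and $d(w)$ do not depend on $k$. Since $a(m)$ is affine linear, both $\nu_0(w)$ and $\nu_{a(m(k))}(w)$ are affine linear in $k$ with rational coefficients. Hence $U(k)$ is constant on the cells of a finite arrangement of rational hyperplanes. We add the hyperplane $m(k)=-M$ to the arrangement.

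Consider a cell with $U\neq0$ and $m\geq-M$. By Lemma \ref{window}, fixing $m$ bounds all the $k_i$. So $m$ has finite fibers on the lattice points of the cell. As for any set defined by rational linear equations and inequalities, these lattice points form a finite disjoint union of sets
$$k^0+\Z_{\geq0}\,g_1+\dots+\Z_{\geq0}\,g_t$$
with linearly independent $g_j\in\Z^l$, see \cite{eis}. Because $m$ is bounded below with finite fibers, the linear part of $m$ takes a positive value $p_j$ on each $g_j$. The corresponding part of \eqref{ser} is therefore rational, with denominator a product of factors $1\pm q^{p_j}$. \qed

\section{Coprime classes}\label{cop}

\subsection{A product formula}
Let $(r,c)$ be coprime. The rank of every object of $\cA$ is then divisible by $r$. We fix $d_0$ as before and discard all terms with $d>d_0$. The slopes of the remaining classes of rank 0 form a discrete set $\Gamma\subset\Q$.

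For $\sigma\in\R$ and a class $v$ with $(\ch_0,\ch_1)=(r,c)$, let $\LL_\sigma(v)=\eps^a(v)$, where $a$ is determined by $\nu_a(v)=\sigma$. Let
$$\LL_\sigma=\sum_v\LL_\sigma(v),\qquad\eps_s=\sum_{r(\alpha)=0,\ \nu_0(\alpha)=s}\eps(\alpha).$$
Both sums are finite by Lemmas \ref{bd} and \ref{fin}.

\begin{lem}\label{jump}
$\LL_\sigma$ is locally constant for $\sigma\notin\Gamma$. For $s\in\Gamma$,
$$\LL_{s+}=\exp(\ad\eps_s)\,\LL_{s-}.$$
\end{lem}

\begin{proof}
Fix $v$ and $s\in\R$, and let $\nu_{a'}(v)=s$. Apply \eqref{wcs} with $a\neq a'$ close to $a'$. By Lemma \ref{window} and the discreteness of slopes, all contributing $w_i$ have $\nu_{a'}(w_i)=s$. Then $S$ is 1 if the $\nu_a(w_i)$ strictly decrease, and 0 otherwise.

The classes of rank 0 have $\nu_a=s$. For the single class of rank $r$, the sign of $\nu_a-s$ is the sign of $a-a'$. Its slope lies outside $\Gamma$, so $\delta^a=\eps^a$ for that class. If $s\notin\Gamma$, we obtain local constancy. If $s\in\Gamma$, we find $\delta^{a'}(v)$ is the class $v$ part of both $\exp(\eps_s)\,\LL_{s-}$ and $\LL_{s+}\exp(\eps_s)$. Since $v$ is arbitrary, the formula follows.
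\end{proof}

\subsection{Height}
Filter $\DD$ by assigning {\em height} $\max(l-2,0)$ to $\ch_l(\gamma)$. The insertion $\prod_j\tau_{i_j}(\gamma_j)$ has height at most $h=\sum_j i_j$. We extend the filtration to polynomials in the twisting variables $k,k_1,k_2,\dots$ by giving each height 1. An element of negative height is zero.

\begin{lem}\label{height}
Let $\alpha$ be a class of rank 0 with $\ch_2(\alpha)=-\beta$, and let $D$ have height at most $h$. There is an element $D'$, polynomial in $k$, of height at most
$$h-\big(r(-K\beta)-1\big)$$
with the following property. For a suitable lift of $\eps(\alpha(k))$, all classes $v$ with $(\ch_0,\ch_1)=(r,c)$, and all $u\in V_v$,
$$\big\langle[\eps(\alpha(k)),u],D\big\rangle=(-1)^{rk\,H\beta}\langle u,D'\rangle .$$
\end{lem}

\begin{proof}
The stack $\MM(\alpha)$ carries a determinant line bundle of nonzero scalar weight, so its rational homology surjects onto that of the rigidification. Lift $\eps(\alpha)$ to the homology of $\MM(\alpha)$, and twist by \eqref{tw}. The universal complex $\FF$ is supported in codimension 2 on every fiber. So we may set
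$$\ch_0(\FF)=\ch_1(\FF)=0$$
in \eqref{br}. The sign there is $(-1)^{\chi(\alpha,v)+rkH\beta}$, and $\chi(\alpha,v)$ depends on $v$ only through $(r,c)$. By \eqref{grr}, the leading power of $z$ is $z^{-r(-K\beta)}$.

Give $z$ height 1 and the descendents of $\FF$ height 0. In $D(e^{z+kH}\FF+\GG)$, the symbol $\ch_l(\gamma)$ becomes the same descendent of $\GG$ plus a polynomial in $(z,k)$ of degree at most $l-2$. So the substitution does not raise height.

Next, consider $\ch_j(\mathsf N)$. In \eqref{grr}, $\ch(\FF)$ starts in codimension 2 and $1-e^K$ in codimension 1. A term involving $\ch_l(\GG)$ and $(kH)^p$ therefore has $l+p\leq j$. So $\ch_j(\mathsf N)$ and $c_j(\mathsf N)$ have height at most $j$, and $z^{-j}c_j(\mathsf N)$ has height at most 0.

The full integrand has height at most $h-r(-K\beta)$. Taking the coefficient of $z^{-1}$ and pairing with the lift of $\eps(\alpha)$ gives $D'$.
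\end{proof}

\subsection{Proof of Theorem \ref{fe}}
Let $D=\prod_j\tau_{i_j}(\gamma_j)$, and fix an irrational $\sigma$. For each $v$, the element $\LL_{\sigma'}(v)$ stabilizes as $\sigma'\to\pm\infty$. By Proposition \ref{chamber} and Lemma \ref{dual}, the limiting moduli spaces are $P_m(r,c,b)$ and the space of duals of objects of $P_{-m}(r,-c,b)$. Duality is an isomorphism of derived moduli spaces and multiplies $\tau_i$ by $(-1)^i$. The series
$$\ZZ^\pm=\sum_mq^m\big\langle\LL_{\pm\infty}(r,c,b,-m),D\big\rangle$$
are therefore
$$\ZZ^+=\ZZ_{r,c,b}(q\,|\,D),\qquad\ZZ^-=(-1)^h\,\ZZ_{r,-c,b}(q^{-1}\,|\,D).$$
We must show they expand the same rational function.

By Lemma \ref{jump}, $\LL_{\pm\infty}$ is a sum of brackets
\begin{equation}\label{word}
\big[\eps(\alpha_n(k_n)),\dots[\eps(\alpha_1(k_1)),\LL_\sigma(v_0)]\cdots\big],
\end{equation}
where the $\alpha_i$ have rank 0 and slopes $t_i\in(\sigma,\sigma+1)$. There are finitely many choices of $(v_0,\alpha_1,\dots,\alpha_n)$. Let $s_i=t_i+k_i$.

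As in \cite[Section 2]{km2}, we express the factorials from the exponentials by breaking ties with a permutation $\xi\in S_n$. The coefficient of \eqref{word} in $\LL_{+\infty}$ is the proportion of $\xi$ for which
$$\sigma<s_1,\qquad(s_1,\xi_1)<\dots<(s_n,\xi_n)$$
lexicographically. The coefficient in $\LL_{-\infty}$ is $(-1)^n$ times the proportion for which all $n$ inequalities are reversed.

Fix $\xi$, and set $j_i=k_i-k_{i-1}$ with $k_0=0$. The $i^{th}$ inequality reads $j_i\geq e_i$ for a constant $e_i\in\{0,1\}$, and its reverse reads $j_i<e_i$. Let $\beta_i=-\ch_2(\alpha_i)$ and
$$x_i=\big((-1)^rq\big)^{H(\beta_i+\dots+\beta_n)}.$$
We apply Lemma \ref{height} $n$ times. Up to a common monomial in $q$, the contributions to $\ZZ^+$ and $\ZZ^-$ are
\begin{equation}\label{two}
\sum_{j_i\geq e_i}\psi(j)\prod_{i=1}^nx_i^{j_i}
\qquad\text{and}\qquad
(-1)^n\sum_{j_i<e_i}\psi(j)\prod_{i=1}^nx_i^{j_i}
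\end{equation}
for a single polynomial $\psi$ satisfying
\begin{equation}\label{deg}
\deg\psi\leq h-\sum_{i=1}^n\big(r(-K\beta_i)-1\big).
\end{equation}
For every $p\geq0$, the series $\sum_{j\geq e}j^px^j$ and $-\sum_{j<e}j^px^j$ both expand
$$\Big(x\frac{d}{dx}\Big)^p\frac{x^e}{1-x}.$$
Hence the two series \eqref{two} expand the same rational function. \qed

\subsection{Proof of Theorem \ref{den}}
The terms with $n=0$ sum to a Laurent polynomial. For $n>0$ and $\psi\neq0$, inequality \eqref{deg} gives
$$(r-\iota^{-1})\sum_{i=1}^n(-K\beta_i)\ \leq\ \sum_{i=1}^n\big(r(-K\beta_i)-1\big)\ \leq\ h .$$
So the distinct classes $\beta_i+\dots+\beta_n$ all occur in the product of Theorem \ref{den}. Since $r\iota\geq2$, we also have $\deg\psi\leq h-1$. The first series of \eqref{two} becomes a polynomial after multiplication by $\prod_i(1-x_i)^{h}$. \qed

\subsection{An example in rank 2}\label{ex}
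Let $X=\PP^3$ with hyperplane class $H$, and let $(r,c)=(2,-H)$. Here $r\iota-1=7$. Write $\ZZ_1$ and $\ZZ_2$ for the series with $c_2=1$ and $c_2=2$. Let $D_0=\tau_0(H^2)^3$.

Let $E$ be PT-semistable with $c_2=1$, and let $G=\cH^0(E)$. By the Bogomolov inequality, $G^{**}/G$ has finite length, so vanishes by purity. By \cite[Sections 8 and 9]{hart}, $G$ is the cokernel of a map
$$\OO(-2)\to\OO(-1)^{3}$$
given by the linear forms vanishing at a point. The moduli space of such $G$ is $\PP^3$, of the expected dimension. It gives the lowest term of $\ZZ_1$, with $m=-\frac56$. If $\eta$ is the hyperplane class of the moduli space, then $c_1(\EE)=\eta-H$, and the mixed term of $\ch_2(\EE)$ is $-\eta H$. So $\tau_0(H^2)=-\eta/2$.

By Theorem \ref{den}, $\ZZ_1(q\,|\,D_0)$ is a Laurent polynomial. By Theorem \ref{fe} and a twist by $\OO(-1)$, it is symmetric under $m\mapsto-\frac23-m$. Hence
$$\ZZ_1(q\,|\,D_0)=-\tfrac18\big(q^{-5/6}+q^{1/6}\big).$$

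Now let $c_2=2$ and $D=\tau_7(H^2)\,D_0$. By \eqref{deg}, the only terms \eqref{word} with $n>0$ have $n=1$ with $\beta_1$ the class of a line. In the residue \eqref{br}, only $c_0(\mathsf N)$ and the top power $z^7/7!$ contribute. The sheaves on lines are parameterized by the Grassmannian $\mathrm{Gr}(2,4)$. In terms of the tautological bundles, the obstruction bundle is $\mathrm{Sym}^2\mathcal S^\vee\otimes\det\mathcal Q$, and
$$\int_{\mathrm{Gr}(2,4)}c_1(\mathcal Q)\,c_3\big(\mathrm{Sym}^2\mathcal S^\vee\otimes\det\mathcal Q\big)=20 .$$
We conclude
$$\ZZ_2(q\,|\,D)=\pm\frac{20}{7!}\cdot\frac{\ZZ_1(q\,|\,D_0)}{1-q}+\text{Laurent polynomial}.$$
There is a pole at $q=1$, so the range $h<r\iota-1$ for polynomiality cannot be enlarged.

\end{document}
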